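\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\tS}{\tilde S}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\bf\Large On the even sets of a nodal sextic: a short proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix a complex surface $S\subset\PP^3$ of degree $6$ whose singular locus
consists of $\mu$ nodes, and let $\pi:\tS\to S$ be the blowup of these
nodes. One calls a set of nodes \emph{even} when the sum of its exceptional
curves is divisible by $2$ in $\Pic(\tS)$.

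Jaffe \cite{J} proved that the only possible sizes of a nonempty even set are
$24,32,40,56,64$, and that when $\mu=66$ the size $64$ occurs and the size
$56$ does not. Jaffe and Ruberman \cite{JR} then showed that $\mu\le65$, a
bound attained by Barth's sextic \cite{Ba}. We give a short proof of all
these restrictions.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(a)] Every nonempty even set has $24$, $32$, $40$, $56$ or $64$
elements.
\item[\rm(b)] If there is an even set with $64$ elements, then $\mu=64$.
\item[\rm(c)] $\mu\le65$.
\end{enumerate}
\end{theorem}

Part (c) contains Jaffe's assertion about $\mu=66$. We also derive that
assertion directly, at the end of \S\ref{coding}.

The proof in \cite{J} has two long steps. The size $48$ is excluded by a
study of contact curves and of configurations of planes, and a certain
binary code of length $66$ is excluded by linear programming on a computer.
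Pignatelli and Tonoli \cite{PT}, building on Wahl \cite{W}, did the second
step by hand, with separate arguments for the effective lengths $64$, $65$
and $66$. They take the list of sizes from Catanese and Tonoli \cite{CT}, who
remove $64$ from it and realize $56$ (two results that we neither use nor
reprove), but who rely on \cite{JR} for the size $48$.

We shorten both steps. An even set of $48$ nodes would produce a quartic
form with at least $30$ quadratic factors, whereas a quartic has at most
six. Unique factorization also gives the lower bound $24$, for which
\cite{J} uses Castelnuovo's bound. In the code of length $66$, every word of
weight $24$ would lie inside a single word of weight $56$, and there are too
many of them to fit. No division into cases is needed, nor is any earlier
bound on $\mu$. Borrowed ideas are credited where they occur. Our account of
\cite{JR} and \cite{W} follows \cite{CT,E,PT}.

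\section{Notation and standard tools}

Let $H$ be the pullback to $\tS$ of a plane section, and let $E_p$ be the
exceptional curve over a node $p$. For a set $w$ of nodes put
$E_w=\sum_{p\in w}E_p$. We have $H^2=6$, $H\cdot E_p=0$, $E_p^2=-2$,
$K_{\tS}\sim2H$ and $\chi(\OO_{\tS})=11$. The surface $\tS$ is diffeomorphic
to a smooth sextic \cite{A}. So it is simply connected, with $b_2=106$ and
Euler number $108$, and $\Pic(\tS)$ embeds in the torsion-free group
$H^2(\tS,\ZZ)$. We abbreviate $H^i(\tS,\OO_{\tS}(D))$ to $H^i(D)$.

A nonzero form $g$ on $\PP^3$ of degree $m<6$ has a divisor $\dv(g)\in|mH|$
on $\tS$. Since $S$ is a normal hypersurface of degree $6$, the following
holds.
\begin{equation}\label{forms}
\parbox{0.85\textwidth}{For $m<6$, each member of $|mH|$ is the divisor of a
form of degree $m$, and this form is unique up to a scalar.}
\end{equation}

We identify sets of nodes with vectors in $\FF_2^\mu$, so that addition is
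symmetric difference. The even sets form a subspace $C$, that is, a binary
code. Its elements are \emph{words}, and the size $|w|$ of a word is its
\emph{weight}. For a set $\Sigma$ of nodes, let
$C(\Sigma)=\{w\in C:w\subset\Sigma\}$.

For $w\in C$ choose $Q_w$ with $2Q_w\sim E_w$. Its class is unique because
$\Pic(\tS)$ has no torsion. If $w\ne0$, there is a smooth connected double
cover $\tau:X_w\to\tS$ branched along $E_w$, and
$\tau_*\OO_{X_w}=\OO_{\tS}\oplus\OO_{\tS}(-Q_w)$ \cite[I.17]{BPV}. Write
$q(X_w)$ for its irregularity.

The next two lemmas are due to Beauville \cite{Be}. We supply proofs.

\begin{lemma}\label{dimension}
For any set $\Sigma$ of nodes, $\dim C(\Sigma)\ge|\Sigma|-53$.
\end{lemma}

\begin{proof}
The map $\FF_2^\Sigma\to H^2(\tS,\FF_2)$, $w\mapsto[E_w]$, has totally
isotropic image, so its rank is at most $106/2$. If $w$ is in the kernel,
then $[E_w]$ is twice an integral class. That class has type $(1,1)$, hence
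is the class of a divisor, and so $w$ is even.
\end{proof}

\begin{lemma}\label{albanese}
For $0\ne v\in C$, we have $\dim C(v)\ge2q(X_v)+1$.
\end{lemma}

\begin{proof}
Put $X=X_v$ and $q=q(X)$, and let $\iota$ be the covering involution.
Normalize the Albanese map $\alpha:X\to A$ so that a fixed point of $\iota$
goes to $0$. As $b_1(\tS)=0$, the involution acts as $-1$ on $H^1(X,\CC)$,
so $\alpha\circ\iota=-\alpha$. The \'etale cover
\[
Y=\{(x,a)\in X\times A:\alpha(x)=2a\}
\]
of $X$ is connected, since $\pi_1(X)\to\pi_1(A)$ is onto. Translations by
$A[2]$ and the map $(x,a)\mapsto(\iota x,-a)$ make $Y\to\tS$ a Galois cover
with group $(\ZZ/2)^{2q+1}$, unramified outside $E_v$.

By Kummer theory, $\CC(Y)$ is obtained from $K=\CC(\tS)$ by adjoining the
square roots of a subgroup $\Delta\subset K^*/K^{*2}$ of order $2^{2q+1}$. A
function $\varphi$ representing an element of $\Delta$ has divisor $E_w-2D$
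for some $w\subset v$ and some $D$. This defines a homomorphism
$\Delta\to C(v)$, $\varphi\mapsto w$. It is injective: if $w=0$ then
$2D\sim0$, so $D\sim0$ and $\varphi$ is a square.
\end{proof}

From coding theory we need only the first two moments of the weights.

\begin{lemma}\label{moments}
Let $N\subset\FF_2^n$ be a subspace, and put $x(w)=n-2|w|$. The average of
$x$ over $N$ is nonnegative. The average of $x^2$ is $n+2m$ for some integer
$m\ge0$.
\end{lemma}

\begin{proof}
We have $x=\sum_i\chi_i$, where $\chi_i(w)=(-1)^{w_i}$, and hence
$x^2=n+2\sum_{i<j}\chi_i\chi_j$. Each character of $N$ has average $0$ or
$1$.
\end{proof}

\section{Results valid for every nonzero word}

One Riemann--Roch calculation serves for all weights.

\begin{lemma}\label{RR}
Let $0\ne w\in C$ and $Q=Q_w$. Then $h^1(H-Q)$ is even, and
\begin{align}
|w|&=32-8\,h^0(H-Q)+4\,h^1(H-Q),\label{weight}\\
q(X_w)&=h^0(2H-Q)+|w|/4-11.\label{irreg}
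\end{align}
In particular, $8$ divides $|w|$.
\end{lemma}

\begin{proof}
Since $Q\cdot H=0$ and $Q^2=-|w|/2$, Riemann--Roch gives
\[
\chi(nH-Q)=3n(n-2)+11-|w|/4.
\]
Let $e$ be a section with divisor $E_w$. Multiplication by $e$ embeds
$\OO_{\tS}(nH-Q)$ in $\OO_{\tS}(nH+Q)$. The cokernel is a sum of sheaves
$\OO_{\PP^1}(-1)$, because $Q\cdot E_p=-1$ for $p\in w$. So $e$ induces
isomorphisms on all cohomology groups, and Serre duality shows that
\[
H^i(nH-Q)\times H^{2-i}((2-n)H-Q)\longrightarrow H^2(2H)=\CC,
\qquad(\beta,\gamma)\mapsto e\,(\beta\cup\gamma),
\]
is a perfect pairing.

Take $n=1$. For $i=1$ the pairing is skew-symmetric, being a cup product in
odd degree, so $h^1(H-Q)$ is even. For $i=2$ we get $h^2(H-Q)=h^0(H-Q)$, and
\eqref{weight} follows. Now take $n=0$. We have $h^2(-Q)=h^0(2H-Q)$ and
$h^1(-Q)=q(X_w)$. Also $h^0(-Q)=0$, since $-2Q\sim-E_w$. This gives
\eqref{irreg}.
\end{proof}

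Divisibility by $8$ goes back to Reid (see \cite[2.11]{Ca}), and this
self-duality of $H^1$ is used in \cite{CC}.

\section{Words of weight at most 24 in $C$}

We pass from divisors to quadratic forms. The device is classical in the
theory of contact surfaces; compare \cite{Ca} and \cite[\S3]{E}.

\begin{prop}\label{small}
Let $0\ne w\in C$. Then $|w|\ge24$. If $|w|=24$, then $|H-Q_w|$ has exactly
one member.
\end{prop}

\begin{proof}
By \eqref{weight}, it is enough to prove that $h^0(H-Q_w)\le1$. Let
$D,D'\in|H-Q_w|$. By \eqref{forms} there are quadratic forms $g,g',k$ with
\[
\dv(g)=2D+E_w,\qquad\dv(g')=2D'+E_w,\qquad\dv(k)=D+D'+E_w.
\]
The quartics $gg'$ and $k^2$ have the same divisor, so by \eqref{forms} they
are proportional as polynomials. As $w\ne0$, the divisor of $g$ has a
component of odd multiplicity. Thus the quadratic form $g$ is not a square,
and is therefore squarefree. Since $g$ divides $k^2$, it divides $k$. Hence
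$\dv(g)=\dv(k)$, that is, $D=D'$.
\end{proof}

For a word $w$ of weight $24$, let $D_w$ be the member of $|H-Q_w|$, and let
$g_w$ be a quadratic form with divisor $2D_w+E_w$. Note that \emph{$g_w$
determines $w$}: the nodes of $w$ are those $p$ for which $E_p$ has odd
multiplicity in $\dv(g_w)$.

\section{Words of weight 48 in $C$}

The first two paragraphs of the next proof follow \cite[\S7]{J}. The third
replaces the rest of that section and the geometric analysis in
\cite[\S6]{J}.

\begin{prop}\label{48}
No word of $C$ has weight $48$.
\end{prop}

\begin{proof}
Suppose that $v\in C$ has weight $48$. Put $N=C(v)$, $N'=N\setminus\{0,v\}$
and $b=h^0(2H-Q_v)$. For $w\in N'$, the nonzero words $w$ and $v+w$ partition
$v$, so both have weight $24$ by Proposition~\ref{small}.
Lemma~\ref{moments}, with $n=48$, therefore gives $2\cdot48^2/|N|\ge48$, that
is, $|N|\le96$. On the other hand, $q(X_v)=b+1$ by \eqref{irreg}. With
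Lemma~\ref{albanese} we obtain
\[
2b+3\le\dim N\le6.
\]

In particular $b\le1$ and $N'$ is nonempty. For every $w\in N'$ we have
$Q_v\sim Q_w+Q_{v+w}$, so
\[
D_w+D_{v+w}\in|2H-Q_v|.
\]
Hence $b=1$. It follows that $\dim N\ge5$, so $|N'|\ge30$.

Let $D$ be the only member of $|2H-Q_v|$, and let $G$ be a quartic form with
divisor $2D+E_v$. For each $w\in N'$, the quartic $g_wg_{v+w}$ has this same
divisor, so it is proportional to $G$ by \eqref{forms}. Thus $G$ is divisible
by all the $g_w$, $w\in N'$. These are at least $30$ quadratic forms, no two
of them proportional. But by unique factorization, a quartic has at most
$\binom42=6$ quadratic factors up to scalars. This is a contradiction.
\end{proof}

\section{Words of weight greater than 60 in $C$}

That a word of weight $64$ is incompatible with $\mu\ge65$ was shown in
\cite{JR}, and we claim no novelty for this section. The use of polars is
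taken from \cite[\S1]{CT}.

\begin{prop}\label{large}
If $C$ has a word $v$ with $|v|>60$, then $\mu\le64$.
\end{prop}

\begin{proof}
Let $E$ be the sum of all the $E_p$. The partial derivatives of the equation
of $S$ generate the maximal ideal at each node and have no other common zero
on $S$. Hence $|5H-E|$ has no base points. Since
\[
(2H-Q_v)\cdot(5H-E)=60-|v|<0,
\]
we have $h^0(2H-Q_v)=0$. By \eqref{irreg}, $q(X_v)=|v|/4-11$. The branch
locus of $\tau:X_v\to\tS$ consists of $|v|$ disjoint spheres, so $X_v$ has
Euler number $216-2|v|$. Therefore
\[
b_2(X_v)=(216-2|v|)-2+4q(X_v)=170-|v|.
\]

For each node $p\notin v$, the preimage of $E_p$ consists of two disjoint
$(-2)$-curves $E_p'$ and $E_p''$. The classes $E_p'-E_p''$ have square $-4$.
They are orthogonal to one another and to the $106$-dimensional space
$\tau^*H^2(\tS,\QQ)$. So $106+(\mu-|v|)\le170-|v|$.
\end{proof}

Lemma~\ref{RR} and Propositions \ref{small}, \ref{48} and \ref{large} prove
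parts (a) and (b) of Theorem~\ref{main}.

\section{Count the words of weight 24}\label{coding}

The following statement is Theorem 8.1 of \cite{J} and Theorem A of
\cite{PT}. Our proof combines two known devices. Restriction to a word of
weight $24$ appears in \cite[Example 1.8]{E}, for codes without the weight
$56$. The final divisibility argument is a form of Wahl's
\cite[Lemma 2.6]{W}; see also \cite[Lemmas 2.1 and 2.3]{PT}.

\begin{theorem}\label{code}
A subspace $B\subset\FF_2^{66}$ whose nonzero weights lie in
$\{24,32,40,56\}$ has dimension at most $12$.
\end{theorem}

\begin{proof}
Suppose that $\dim B\ge13$. Two words of weight $56$ differ in at most $20$
places, so $B$ has at most one such word.

Let $a$ be the number of words of weight $24$, and put $x(w)=66-2|w|$. The
function $(x-2)(x+14)=x^2+12x-28$ takes the values
\[
10\cdot512,\quad512,\quad0,\quad0,\quad3\cdot512
\]
on words of weight $0,24,32,40,56$ respectively. By Lemma~\ref{moments}, its
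average over $B$ is at least $66-28=38$. Hence
$512(10+a+3)\ge38\cdot2^{13}$, which gives $a\ge595$.

Let $w$ be any word of weight $24$, and consider the linear map
$y\mapsto y\cap w$ from $B$ to $\FF_2^{24}$. All weights in its image are
divisible by $4$, since $2|y\cap w|=|y|+|w|-|y+w|$. By the same identity,
any two words of the image meet in an even number of places. So the image is
self-orthogonal and has dimension at most $12$. Consequently some nonzero
$y\in B$ is disjoint from $w$. Then $w+y$ contains $w$ and has weight at
least $48$, hence exactly $56$. We conclude that $B$ has a unique word $u$
of weight $56$, and that $u$ contains every word of weight $24$.

Let $N=\{y\in B:y\subset u\}$, regarded as a subspace of $\FF_2^{56}$. It
contains the $a$ words of weight $24$ and their complements in $u$, so
$|N|\ge1190$. Being a power of $2$, the number $|N|$ is a multiple of
$2^{11}$. For $y\in N\setminus\{0,u\}$, both $y$ and $u+y$ have weight at
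least $24$, so $|y|$ is $24$ or $32$. The average of $(56-2|y|)^2$ over $N$
is therefore
\[
64+\frac{2(56^2-64)}{|N|}=64+\frac{3\cdot2^{11}}{|N|}.
\]
This is not an even integer, contrary to Lemma~\ref{moments}.
\end{proof}

Now suppose that $\mu\ge66$, and choose a set $\Sigma$ of $66$ nodes. By
Lemma~\ref{dimension}, $\dim C(\Sigma)\ge13$. By Theorem~\ref{main}(a) and
Theorem~\ref{code}, $C(\Sigma)$ has a word of weight $64$. It has no word of
weight $56$, since the sum of the two would be a nonzero word of weight at
most $2+10$. For $\mu=66$ these are Jaffe's two assertions. Finally, the word
of weight $64$ contradicts Theorem~\ref{main}(b), and this proves
Theorem~\ref{main}(c).

\end{document}
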